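\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title{Equality in Chudnovsky's inequality on $\PP^n$ and star configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\PP^n$ be a finite set, $\alpha(Z)$ the least degree of a hypersurface containing it, and $\widehat\alpha(Z)$ its Waldschmidt constant. We show that $\widehat\alpha(Z)=(\alpha(Z)+n-1)/n$ if and only if $Z$ lies in a hyperplane or is a star configuration. In particular, the Bauer--Szemberg conjecture on the fattening of points holds in every dimension.
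\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a nonempty finite subset of the complex projective space $\PP^n$, $n\geq 2$. For $m\geq1$, write $\alpha(mZ)$ for the least degree of a nonzero form vanishing to order at least $m$ at every point of $Z$. The Waldschmidt constant of $Z$ is
$$\widehat\alpha(Z)=\lim_{m\to\infty}\frac{\alpha(mZ)}{m}=\inf_{m\geq 1}\frac{\alpha(mZ)}{m}.$$
Waldschmidt \cite{Wal} and Skoda \cite{Sko} proved that $\widehat\alpha(Z)\geq\alpha(Z)/n$, and Esnault and Viehweg \cite{EV} replaced the numerator by $\alpha(Z)+1$. Chudnovsky \cite{Chu} conjectured that
\begin{equation}\label{chud}
\widehat\alpha(Z)\geq\frac{\alpha(Z)+n-1}{n}.
\end{equation}
This was recently proved for all finite sets by H\`a and Sivakumar \cite{HS}, together with its generalization proposed by Demailly \cite{Dem1}. See \cite{PS} for positive characteristic.

Two kinds of sets are known to give equality in \eqref{chud}: subsets of a hyperplane, and star configurations. Hyperplanes $H_1,\dots,H_t$, with $t\geq n+1$, are \emph{in general position} if no $n+1$ of them have a common point. Their \emph{star configuration} consists of the $\binom tn$ points which lie on $n$ of them.

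In \cite{BC}, Bocci and Chiantini showed that for $n=2$ these are the only sets with $\alpha(2Z)=\alpha(Z)+1$. In \cite{BS}, Bauer and Szemberg proved the corresponding statement for $n=3$, and conjectured that for every $n$ these are the only sets with $\alpha(nZ)=\alpha(Z)+n-1$. We prove this conjecture, and we determine all cases of equality in \eqref{chud}.

\begin{thm}\label{main}
For a nonempty finite set $Z\subset\PP^n$, the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha(nZ)=\alpha(Z)+n-1$,
\item[(b)] $\widehat\alpha(Z)=(\alpha(Z)+n-1)/n$,
\item[(c)] $Z$ is contained in a hyperplane or is a star configuration.
\end{itemize}
\end{thm}

To our knowledge, (a)$\Rightarrow$(c) was open for $n\geq4$ and (b)$\Rightarrow$(c) for $n\geq3$. Condition (b) does not provide a hypersurface to work with, since the infimum defining $\widehat\alpha(Z)$ need not be attained. It provides a positive closed current $T$ of bidegree $(1,1)$. Denote the Lelong numbers of $T$ by $\nu(T,x)$, its mass by $\|T\|$, and put
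$$E_c(T)=\{x:\nu(T,x)\geq c\},\qquad V_c(T)=\{x:\nu(T,x)>c\}.$$
Theorem \ref{main} will follow from a rigidity statement for such currents.

\begin{thm}\label{cur}
Let $T$ be a positive closed current of bidegree $(1,1)$ on $\PP^n$ with $\|T\|=1$, and let $d\geq1$. Then either
\begin{itemize}
\item $E_{n/(d+n)}(T)$ is contained in a hypersurface of degree $d$,
\item or $T=\frac1{d+n}\sum_{i=1}^{d+n}[H_i]$ for hyperplanes $H_i$ in general position.
\end{itemize}
\end{thm}

The sets $V_c(T)$ were related to lines and conics in \cite{Com}, to linear spaces in \cite{CT}, and to plane curves of higher degree in \cite{KY,KY2}. The current carried by six general lines, which shows in \cite{KY} that the threshold $1/3$ is optimal, is the exception in Theorem \ref{cur} for $n=2$ and $d=4$.

Our method comes from Coman \cite{Com} and Ki\c sisel--Yazici \cite{KY}. They build entire plurisubharmonic functions with weighted logarithmic poles from interpolating polynomials without a common factor. They then compare the weights with the growth, and split off common components by Siu's decomposition. We build such functions from the Lagrange interpolation polynomials of the given points and from derivatives, and study when the comparison is an equality (Lemma \ref{u}, Propositions \ref{div} and \ref{hyp}). The use of derivatives to lower Lelong numbers is modelled on Demailly's self-intersection inequality \cite{Dem2}. For $n\geq3$, the obstacle is that the auxiliary hypersurfaces could meet in excess dimension. The main new step, Proposition \ref{lc}, rules this out by a trace computation.

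\section{Preliminaries}

Unless stated otherwise, a current is a positive closed current of bidegree $(1,1)$ on $\PP^n$. The divisor of a form $F$ is a current $[F]$ with potential $\log|F|$ and mass $\deg F$. A plurisubharmonic function $u$ on $\CC^n$ has \emph{growth} $\gamma$ if $\limsup_{z\to\infty}u(z)/\log|z|=\gamma$. It has a \emph{pole of weight} $a$ at $p$ if $u=a\log|z-p|+O(1)$ near $p$. For $p\in\PP^n$, let $\Lambda_p$ be the current with potential $\log|x\wedge p|$. It has mass $1$, is smooth outside $p$, and its potential has a pole of weight $1$ at $p$.

We first check that the exceptional case of Theorem \ref{cur} occurs.

\begin{ex}\label{star}
Let $H_1,\dots,H_t$ be in general position, $t=d+n$, and let $Z$ be their star configuration. For $p\in Z$, the union of the $d$ hyperplanes which miss $p$ contains $Z\setminus\{p\}$. Hence $Z$ imposes independent conditions on forms of degree $d$. These forms make up a space of dimension $\binom tn=|Z|$, so $\alpha(Z)=d+1$. Clearly $\alpha(nZ)\leq t$. The current $T=\frac1t\sum[H_i]$ has $E_{n/t}(T)=Z$ and $V_{n/t}(T)=\emptyset$.
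\end{ex}

The basic comparison between weights and growth is the following.

\begin{pro}[Proposition 2.1 in \cite{Com}]\label{com}
Let $\Gamma$ be a positive closed current of bidimension $(1,1)$ on $\PP^n$. Let $u$ be plurisubharmonic on $\CC^n$, of growth $\gamma$, locally bounded outside a finite set, and with poles of weight $a_i$ at distinct points $p_i$. Then $\sum a_i\,\nu(\Gamma,p_i)\leq\gamma\|\Gamma\|$.
\end{pro}

We also use B\'ezout's theorem with multiplicities \cite[Corollary 12.4]{Ful}. At an isolated common point of $n$ hypersurfaces, the intersection number is at least the product of their multiplicities. Equality holds if the projectivized tangent cones have no common point.

If $T$ has local potential $\varphi$, its multiplier ideal $\I(T)$ is the coherent sheaf of germs $g$ such that $|g|^2e^{-2\varphi}$ is locally integrable. A \emph{form in} $\I(T)$ is a global section of some $\OO(j)\otimes\I(T)$. The next theorem collects results of Nadel, Skoda and Demailly; see \cite{Nad,Dem2,Dem3}.

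\begin{thm}\label{mi}
Let $T$ be a current on $\PP^n$.
\begin{itemize}
\item[(a)] If $\|T\|<j+n+1$, then $H^i(\PP^n,\OO(j)\otimes\I(T))=0$ for $i\geq1$. Consequently $\OO(j)\otimes\I(T)$ is globally generated for $j\geq\|T\|$.
\item[(b)] At every point $x$, we have $\nu(T,x)-n<\ord_x\I(T)\leq\nu(T,x)$.
\item[(c)] If $\nu(T,\cdot)\geq k$ on an irreducible subvariety of codimension $k$, then $\I(T)$ vanishes on it.
\end{itemize}
\end{thm}

We call $T$ \emph{log canonical at} $x$ if $\I(\lambda T)_x=\OO_x$ for all $0<\lambda<1$, and \emph{log canonical} if this holds at every point. By (c), for each integer $k\geq0$,
\begin{equation}\label{codim}
\text{if $T$ is log canonical, every subvariety contained in $V_k(T)$ has codimension at least $k+1$.}
\end{equation}

For divisors this is the usual notion, and we need two standard facts about it \cite{Kol}. First, a general hyperplane section of a log canonical hypersurface is log canonical. Second, if a log canonical hypersurface $D$ in an $m$-dimensional manifold has multiplicity $m$ at $x$, then its projectivized tangent cone in $\PP^{m-1}$ is log canonical. Indeed, on the blow-up of $x$ the divisor $K+D$ pulls back to $K+\widetilde D+E$, and one applies adjunction to $E$.

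Finally, we recall a special case of the Ohsawa--Takegoshi theorem.

\begin{thm}[\cite{OT}]\label{ot}
There is a constant $C_n$ with the following property. If $\psi$ is plurisubharmonic on the unit polydisc $\Delta^n$, $|b|<1$, and $M=\int_{\Delta^{n-1}}e^{-2\psi(b,\cdot)}<\infty$, then there is a holomorphic function $h$ on $\Delta^n$ with $h(b,\cdot)=1$ and $\int_{\Delta^n}|h|^2e^{-2\psi}\leq C_nM$.
\end{thm}

\section{Proof of the Main Result}

Fix $d\geq1$ and put $t=d+n$. Let $\mathcal P_j$ be the space of forms of degree $j$, so that $\dim\mathcal P_d=\binom tn$. A set $S\subset\PP^n$ is \emph{$d$-poised} if it has $\binom tn$ points and lies on no hypersurface of degree $d$. By linear algebra, every set which lies on no such hypersurface contains a $d$-poised subset.

Let $S$ be $d$-poised, and choose a representative in $\CC^{n+1}$ for each of its points. The Lagrange forms $F_p\in\mathcal P_d$, $p\in S$, are defined by $F_p(p)=1$ and $F_p(q)=0$ for $q\in S\setminus\{p\}$. They are a basis of $\mathcal P_d$, so they have no common zero. A line is \emph{full} if it contains $d+1$ points of $S$. There are finitely many full lines, because $d\geq1$.

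\begin{lem}\label{u}
On an affine chart containing $S$, there is a plurisubharmonic function of growth $d+1$ which is locally bounded outside $S$ and has a pole of weight $1$ at each point of $S$. Every irreducible curve $C\subset\PP^n$ satisfies
$$\sum_{p\in S}\mult_pC\leq(d+1)\deg C,$$
and equality holds only if $C$ is a full line.
\end{lem}

\begin{proof}
Let $W\subset\mathcal P_{d+1}$ be spanned by the products $\ell F_p$, where $p\in S$ and $\ell$ is a linear form vanishing at $p$. These products vanish on $S$, have no other common zero, and generate the maximal ideal at each point of $S$. If $P_1,\dots,P_r$ is a basis of $W$, then $u=\frac12\log\sum|P_i|^2$ is the required function. Proposition \ref{com} gives the inequality.

Suppose that equality holds. If the restriction of $W$ to $C$ had dimension at least $2$, some $P\in W$ would vanish at a point of $C\setminus S$ without vanishing on $C$. B\'ezout's theorem would then make the inequality strict. So this restriction has dimension $1$. Choose $p\in C\cap S$. Since $F_p$ is not identically zero on $C$, the linear forms vanishing at $p$ have proportional restrictions to $C$. Hence $C$ is a line, and it contains $d+1$ points of $S$.
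\end{proof}

The next lemma is the usual way of producing sections from Nadel's theorem, by adding a pole of suitable weight.

\begin{lem}\label{lift}
Let $R$ be a current, $p\in\PP^n$, and suppose that $\I(R)_p$ contains a germ of order exactly $\mu$. Let $c\geq0$ and an integer $j$ satisfy
$$\nu(R,p)+c\geq n+\mu,\qquad \|R\|+c<j+n+1.$$
Then there is a form of degree $j$ in $\I(R)$ whose order at $p$ is exactly $\mu$.
\end{lem}

\begin{proof}
Put $R'=R+c\Lambda_p$. The quotient $\I(R)/\I(R')$ is supported at $p$. By Theorem \ref{mi}(a), the forms of degree $j$ in $\I(R)$ map onto it. By Theorem \ref{mi}(b), every germ in $\I(R')_p$ has order greater than $\mu$. So any lift of the given germ has order $\mu$.
\end{proof}

We now prove a local statement in the spirit of inversion of adjunction. The use of Theorem \ref{ot} on a nearby hyperplane is borrowed from Demailly and Koll\'ar \cite{DK}.

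\begin{lem}\label{inv}
Let $T$ be a current with $\nu(T,q)\geq n$. Let $G$ be a holomorphic function vanishing to order exactly $1$ at $q$, and let $H$ be the tangent hyperplane of $\{G=0\}$ at $q$. If $G\in\I(\lambda T+\lambda[H])_q$ for all $0<\lambda<1$, then $T$ is log canonical at $q$.
\end{lem}

\begin{proof}
Take affine coordinates centred at $q$ with $H=\{z_1=0\}$ and $G=z_1+O(|z|^2)$. A potential of $T$ satisfies $\varphi\leq n\log|z|+O(1)$. Fix $0<\theta<1$. Take $\kappa>0$ so small that
$$\beta:=\theta\bigl(1+(2n+3)\kappa\bigr)<1,$$
and put $\lambda=1-\kappa$. Below, $r>0$ is small and $C$ denotes constants independent of $r$. The function $\psi(w)=\varphi(rw)-n\log r$ satisfies $\psi\leq C$ on $\Delta^n$.

Let $\Omega=\{w\in\Delta^n:\sqrt r<|w_1|<2\sqrt r\}$. For $z=rw$ with $w\in\Omega$, we have $|z_1|>r^{3/2}$ and $|G-z_1|\leq Cr^2$. Hence $|G|^2|z_1|^{-2\lambda}\geq\frac14r^{3\kappa}$ there. Since $|G|^2|z_1|^{-2\lambda}e^{-2\lambda\varphi}$ is integrable near $0$, the change of variables $z=rw$ gives
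$$\int_\Omega e^{-2\lambda\psi}\leq Cr^{-(2n+3)\kappa}.$$
The annulus $\sqrt r<|w_1|<2\sqrt r$ has area $3\pi r$. It therefore contains a point $b$ with
$$\int_{\Delta^{n-1}}e^{-2\lambda\psi(b,\cdot)}\leq Cr^{-1-(2n+3)\kappa}.$$
By H\"older's inequality, $\int_{\Delta^{n-1}}e^{-2\theta\lambda\psi(b,\cdot)}\leq Cr^{-\beta}$. Theorem \ref{ot} now gives a holomorphic $h$ with $h(b,\cdot)=1$ and
$$\int_{\Delta^n}|h|^2e^{-2\theta\lambda\psi}\leq Cr^{-\beta}.$$
As $\psi\leq C$, we also have $\int_{\Delta^n}|h|^2\leq Cr^{-\beta}$. Cauchy's estimates yield
$$|h(0)-1|\leq Cr^{-\beta/2}|b|\leq Cr^{(1-\beta)/2}.$$
Thus $h(0)\neq0$ for small $r$, and $e^{-2\theta\lambda\varphi}$ is integrable near $0$. The product $\theta\lambda$ can be taken arbitrarily close to $1$.
\end{proof}

Our remaining auxiliary forms are obtained by differentiation.

\begin{lem}\label{der}
Let $R$ be a current, $0\leq c\leq\|R\|$ and $m\geq1$. There is a nonzero space $\mathcal L_m(R,c)$ of forms of degree $\lceil m\|R\|\rceil-\lfloor mc\rfloor$ such that
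\begin{itemize}
\item its members vanish to order at least $m(\nu(R,x)-c)-n$ at every point $x$,
\item its base locus is contained in $V_c(R)$.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{mi}(a), the forms of degree $\lceil m\|R\|\rceil$ in $\I(mR)$ generate this sheaf. Let $\mathcal L_m(R,c)$ be spanned by their partial derivatives of order $\lfloor mc\rfloor$. The first property follows from Theorem \ref{mi}(b). At a base point $x$, Euler's identity shows that all the generators vanish to order at least $\lfloor mc\rfloor+1$. Hence $m\nu(R,x)\geq\ord_x\I(mR)>mc$.
\end{proof}

In the next two propositions, $T$ is a current satisfying
\begin{equation}\label{ext}
\|T\|=t,\qquad\nu(T,p)\geq n\quad\text{for all $p$ in the $d$-poised set $S$.}
\end{equation}

\begin{pro}\label{lc}
The current $T$ is log canonical.
\end{pro}

\begin{proof}
Let $S'$ be the set of points of $S$ at which $T$ is log canonical.

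\medskip
\textbf{Step 1.} \emph{The set $S'$ is not empty.}

Otherwise there is $\lambda<1$ such that $\I(\lambda T)$ vanishes at every point of $S$. Let $G$ be a nonzero form in $\I(\lambda T)$ of the least possible degree $j$. Since $S$ is $d$-poised, $j\geq d+1$.

Suppose that $\mu=\ord_pG\leq j-d$ for some $p\in S$, and put $c=\mu+(1-\lambda)n$. Then $\nu(\lambda T,p)+c\geq n+\mu$. Moreover, since $n<t$,
$$\|\lambda T\|+c\leq\lambda t+(1-\lambda)n+j-d<t+j-d=(j-1)+n+1.$$
Lemma \ref{lift} gives a nonzero form of degree $j-1$ in $\I(\lambda T)$, contrary to the choice of $j$.

Hence $\ord_pG>j-d$ for every $p\in S$. A nonzero partial derivative of $G$ of order $j-d$ is then a form of degree $d$ vanishing on $S$, which is impossible.

\medskip
\textbf{Step 2.} \emph{If $p\in S'$ and $H$ is any hyperplane not containing $p$, then $F_p$ is a form in $\I(\lambda T+\lambda[H])$ for all $0<\lambda<1$.}

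For small $\epsilon>0$, put
$$R=(1-\epsilon)T+\lambda[H]+n\epsilon[F_p],\qquad c=n\epsilon.$$
The last two terms of $R$ vanish near $p$, so $\I(R)_p=\OO_p$. We have $\nu(R,p)+c\geq n$ and
$$\|R\|+c\leq t+\lambda+n\epsilon(d+1)<d+n+1.$$
By Lemma \ref{lift}, $\I(R)$ contains a form of degree $d$ which does not vanish at $p$. At every other point $q\in S$ we have $\nu(R,q)\geq n$, so this form vanishes at $q$. It is therefore a nonzero multiple of $F_p$. Finally, $\I(R)\subset\I(\lambda T+\lambda[H])$ when $1-\epsilon\geq\lambda$.

\medskip
\textbf{Step 3.} \emph{For $p\in S$, let $G_p=\sum_ip_i\,\partial F_p/\partial x_i\in\mathcal P_{d-1}$. If $p\in S'$, then $G_p$ vanishes on $S\setminus S'$.}

Let $q\in S\setminus S'$ and suppose that $G_p(q)\neq0$. Then $F_p$ vanishes to order exactly $1$ at $q$. Its tangent hyperplane
$$H=\Bigl\{x:\sum_ix_i\frac{\partial F_p}{\partial x_i}(q)=0\Bigr\}$$
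does not contain $p$. By Step 2 and Lemma \ref{inv}, $T$ is log canonical at $q$. This is a contradiction.

\medskip
\textbf{Step 4.} \emph{We have $S'=S$.}

For $G\in\mathcal P_{d-1}$, Lagrange interpolation gives $x_iG=\sum_{p\in S}p_iG(p)F_p$. Differentiating with respect to $x_i$ and summing over $i=0,\dots,n$, we obtain
\begin{equation}\label{frame}
t\,G=\sum_{p\in S}G(p)\,G_p.
\end{equation}
Let $J$ be the homogeneous ideal of $S\setminus S'$. Its part $J_d$ has basis $\{F_p:p\in S'\}$. Consider the linear map
$$\Pi:\mathcal P_{d-1}\to\mathcal P_{d-1},\qquad\Pi(G)=\sum_{p\in S'}G(p)\,G_p.$$
By Step 3 its image lies in $J_{d-1}$, and by \eqref{frame} it is multiplication by $t$ on $J_{d-1}$. So its trace is $t\dim J_{d-1}$. On the other hand, $G_p(p)=d$ by Euler's identity, so the trace is $d|S'|$. Thus
\begin{equation}\label{trace}
t\dim J_{d-1}=d\dim J_d.
\end{equation}

We analyse \eqref{trace} by a double count of Sperner type. Fix a monomial order, and let $M_j$ be the set of leading monomials of nonzero elements of $J_j$, so that $|M_j|=\dim J_j$. Let each $x^a\in M_{d-1}$ give the weight $a_i+1$ to $x_ix^a\in M_d$, for $i=0,\dots,n$. Each element of $M_{d-1}$ gives total weight $t$. Each $x^b\in M_d$ receives at most $\sum b_i=d$, with equality only if all its divisors of degree $d-1$ belong to $M_{d-1}$. By \eqref{trace}, equality holds for every $x^b\in M_d$.

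It follows that $M_d$ is stable under the moves $x^b\mapsto x^bx_k/x_i$, where $b_i>0$. These moves connect all monomials of degree $d$, and $M_d\neq\emptyset$ by Step 1. Hence $J_d=\mathcal P_d$, which means that $S'=S$.

\medskip
Now Step 2 shows that $\I(\lambda T)$ contains every $F_p$, for all $\lambda<1$. These forms have no common zero, so $T$ is log canonical.
\end{proof}

With \eqref{codim} available, the forms of Lemma \ref{der} intersect properly, and we can compare their multiplicities with their degrees.

\begin{pro}\label{div}
The current $T$ is the current of integration over a reduced hypersurface.
\end{pro}

\begin{proof}
Consider Siu's decomposition of $T$ \cite{Siu}. The coefficients of the prime divisors in it are at most $1$ by \eqref{codim}, and their sum is finite. So we may write $T=[F]+R$, where $F$ is the product of the equations of the prime divisors with coefficient $1$ (possibly $F=1$). The current $R$ has generic Lelong number $0$ along the components of $\{F=0\}$. Its largest generic Lelong number $c$ along a prime divisor satisfies $c<1$ and $c\leq\|R\|$. Suppose that $R\neq0$.

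Let $A$ be an effective divisor and $m>n$. Choose successively general forms $P_k\in\mathcal L_m(T,k)$ for $k=1,\dots,n-1$. By \eqref{codim}, the base locus of $\mathcal L_m(T,k)$ has codimension at least $k+1$. Hence $P_1,\dots,P_{n-1}$ have finitely many common zeros on $A$. The form $P_k$ has degree $m(t-k)$ and order at least $m(n-k)-n$ at each point of $S$. Applying B\'ezout's theorem and letting $m\to\infty$, we get
\begin{equation}\label{av1}
\sum_{p\in S}\mult_pA\leq\deg A\prod_{k=1}^{n-1}\frac{t-k}{n-k}=\binom{t-1}{n-1}\deg A.
\end{equation}

Assume now that $A$ has no component in common with $\{F=0\}$. The base locus of $\mathcal L_m(R,c)$ contains no hypersurface. So we may take $P_1=F^mP$ instead, with $P\in\mathcal L_m(R,c)$ general. This form has degree $m(t-c)+O(1)$ and order at least $m(n-c)-n$ at each point of $S$. The same argument gives
\begin{equation}\label{av2}
\sum_{p\in S}\mult_pA\leq\theta\binom{t-1}{n-1}\deg A,\qquad\theta=\frac{t-c}{n-c}\cdot\frac{n-1}{t-1}.
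\end{equation}
Here $\theta<1$, because $c<1$ and $t>n$.

A general member of $\mathcal L_m(R,0)$ has no common factor with $F$. Apply \eqref{av2} to its divisor, divide by $m$ and let $m\to\infty$. This gives $\sum_{p\in S}\nu(R,p)\leq\theta\binom{t-1}{n-1}\|R\|$. Adding \eqref{av1} for $A=[F]$, we find
$$n\binom tn\leq\sum_{p\in S}\nu(T,p)\leq\binom{t-1}{n-1}\bigl(\deg F+\theta\|R\|\bigr)<t\binom{t-1}{n-1}.$$
The two ends are equal, a contradiction. Hence $R=0$.
\end{proof}

\begin{pro}\label{hyp}
Let $D\subset\PP^n$ be a log canonical hypersurface of degree $t=d+n$ with multiplicity at least $n$ at each point of a $d$-poised set $S$. Then $D$ is a union of hyperplanes.
\end{pro}

\begin{proof}
We use induction on $n\geq2$, for all $d\geq1$ at once. Write $D=\{F=0\}$ and $P_0=F$. For $k=1,\dots,n-2$, choose successively a general linear combination $P_k$ of the partial derivatives of $F$ of order $k$. These derivatives vanish simultaneously only on $V_k([D])$. By \eqref{codim}, the forms $P_0,\dots,P_{n-2}$ therefore cut out a one-dimensional cycle $\Gamma$. It satisfies
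$$\deg\Gamma=t(t-1)\cdots(d+2),\qquad\mult_p\Gamma\geq n!\quad(p\in S).$$
Consequently
$$\sum_{p\in S}\mult_p\Gamma\geq n!\binom tn=(d+1)\deg\Gamma.$$
By Lemma \ref{u}, every component of $\Gamma$ is a full line. If $n=2$, then $\Gamma=D$ and we are done.

Let $n\geq3$. A partial derivative of $F$ of order $n-2$ has degree $d+2$ and vanishes doubly at the points of $S$. Since $2(d+1)>d+2$, it vanishes on every full line. So $D$ has multiplicity at least $n-1$ along every full line.

Fix a general hyperplane $H$, and let $S_H$ be the finite set in which it meets the full lines. The hypersurface $D_H=D\cap H$ is log canonical in $H$. Hence its multiplicity at each point of $S_H$ is exactly $n-1$. We claim that $S_H$ is $(d+1)$-poised in $H$.

We first count its points. Let $x\in S_H$, and let $Q$ be the leading form of $F|_H$ at $x$, in affine coordinates centred at $x$. It has degree $n-1$ and defines a log canonical hypersurface in $\PP^{n-2}$. The derivatives of $F$ of order $k$ vanish to order at least $n-1-k$ at $x$. Among the Taylor terms of degree $n-1-k$ of their restrictions to $H$ are all the derivatives of $Q$ of order $k$. By \eqref{codim}, the common zeros of the latter have codimension at least $k+1$ in $\PP^{n-2}$.

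Thus, choosing the $P_k$ general with respect to $H$, we may assume that at every $x\in S_H$ the restriction $P_k|_H$ has order exactly $n-1-k$, and that the $n-1$ tangent cones have no common point in $\PP^{n-2}$. The intersection number of $P_0|_H,\dots,P_{n-2}|_H$ at $x$ is then $(n-1)!$. These forms have no common zero outside $S_H$, because $\Gamma$ consists of full lines. B\'ezout's theorem gives
$$|S_H|=\frac{\deg\Gamma}{(n-1)!}=\binom t{n-1},$$
which is the dimension of the space of forms of degree $d+1$ on $H$.

Next, for $x\in S_H$ and small $\epsilon>0$, apply Lemma \ref{lift} on $H$ with
$$R=(1-\epsilon)[D_H]+(n-1)\epsilon\sum_{y\in S_H\setminus\{x\}}\Lambda_y,\qquad c=(n-1)\epsilon,\qquad\mu=0,\qquad j=d+1.$$
The hypotheses hold because $\I(R)_x=\OO_x$, $\nu(R,x)+c=n-1$, and $\|R\|+c<t+1=j+(n-1)+1$. We obtain a form of degree $d+1$ in $\I(R)$ which does not vanish at $x$. It vanishes at the other points of $S_H$, where $R$ has Lelong number $n-1$. So $S_H$ imposes independent conditions on forms of degree $d+1$, and the claim follows.

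Since $t=(d+1)+(n-1)$, the induction hypothesis shows that $D_H$ is a union of hyperplanes of $H$. By Bertini's theorem, each irreducible component of $D$ has an irreducible general hyperplane section. Hence each component has degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cur}]
Suppose that $E_{n/t}(T)$ lies on no hypersurface of degree $d$, and choose a $d$-poised subset $S$ of it. Then $tT$ satisfies \eqref{ext}. By Propositions \ref{lc}, \ref{div} and \ref{hyp}, $tT$ is a log canonical sum of $t$ distinct hyperplanes. By \eqref{codim} with $k=n$, no point lies on $n+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha(Z)=1$, then $\alpha(mZ)=m$ for all $m$, and (a), (b) and (c) all hold. So let $d=\alpha(Z)-1\geq1$ and $t=d+n$. Each of (a), (b) and (c) implies
\begin{equation}\label{le}
\widehat\alpha(Z)\leq t/n;
\end{equation}
for (c), this is Example \ref{star}. We show that \eqref{le} implies all three.

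For each $m$, choose a divisor $D_m$ of degree $\alpha(mZ)$ with multiplicity at least $m$ on $Z$. A subsequence of the currents $[D_m]/\alpha(mZ)$ converges weakly to a current $T$ of mass $1$. Lelong numbers are upper semicontinuous under weak convergence, so
$$\nu(T,p)\geq1/\widehat\alpha(Z)\geq n/t\qquad(p\in Z).$$
As $Z$ lies on no hypersurface of degree $d$, Theorem \ref{cur} gives $T=\frac1t\sum_{i=1}^t[H_i]$ with the $H_i$ in general position. Hence $Z$ is contained in their star configuration. Since $|Z|\geq\dim\mathcal P_d=\binom tn$, the two sets are equal. This is (c).

All Lelong numbers of $T$ are at most $n/t$, so $\widehat\alpha(Z)=t/n$. This is (b). Finally, $t=n\widehat\alpha(Z)\leq\alpha(nZ)\leq t$, which is (a).
\end{proof}

\begin{rem}
If (a) holds and $\alpha(Z)\geq2$, Theorem \ref{cur} also shows that every hypersurface of degree $\alpha(nZ)$ with multiplicity $n$ on $Z$ is a union of hyperplanes in general position. The last proof recovers \eqref{chud} as well, but that inequality is due to \cite{HS} and we do not claim it as new. Our arguments are specific to characteristic zero, and we do not treat equality in Demailly's more general inequality.
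\end{rem}

\end{document}
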